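\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A power improvement for smooth values of a polynomial]
{A power improvement of the upper bound for the number of smooth values of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer polynomial with a non-linear irreducible factor. We prove that $f(n)$ is $x^{1/u}$-smooth for $O(xu^{-(1+\delta)u}+x^{1-\delta})$ integers $n\le x$, uniformly for $u\ge1$, with an explicit $\delta>0$. When all irreducible factors have degree at least three, this is the first improvement of the exponent $1$ in the bounds of Hmyrova, Timofeev and Mine. For $t^2+1$ and many other quadratics we reach every exponent below $5/4$. We also lower the constant in Mine's bound for each fixed $u$, with applications to a lemma of Cassels and to primitive divisors.
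\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\subsection{Statement of the main results}
We call a nonzero integer \textit{$y$-smooth} if none of its prime factors exceeds $y$. For $f(t)\in\Z[t]$, we write $\Psi_f(x,y)$ for the number of integers $1\le n\le x$ at which $f$ takes a $y$-smooth value. When $f(t)=t$, a theorem of Dickman \cite{Dickman} gives $\Psi_f(x,x^{1/u})\sim\rho(u)x$ for fixed $u$. The Dickman function $\rho$ satisfies $\rho(u)=u^{-(1+o(1))u}$ as $u\to\infty$.

Let $d_1\le\cdots\le d_g$ be the degrees of the distinct non-constant irreducible factors of $f$, and let $d$ be their sum. Martin \cite{Martin} conjectured that
\begin{equation}\label{eq:martin}
\Psi_f(x,x^{1/u})\sim\rho(d_1u)\cdots\rho(d_gu)x .
\end{equation}
A proof for $t(t+1)$ appears in the recent preprint \cite{OpenAI}, but no case with $d_g\ge2$ and $u\ge1$ is known. For large $u$, the quality of an upper bound is measured by the exponent $c$ in
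\begin{equation}\label{eq:c}
\Psi_f(x,x^{1/u})\ll x\,u^{-(c+o(1))u},
\end{equation}
and \eqref{eq:martin} predicts $c=d$. Hmyrova \cite{Hmyrova} obtained $c=1$ for irreducible $f$, and Timofeev \cite{Timofeev} gave an explicit bound for general $f$. Refining the latter, Mine \cite[Theorem 1.1]{Mine} proved for $d\ge2$ and $1\le u\le\sqrt{\log x}/\log\log x$ that
\begin{equation}\label{eq:mine}
\Psi_f(x,x^{1/u})<\Gamma(du)\frac{g^{[u]}}{d(d-1)^{[u]-1}u^{[u]}}
\left(x+O\Big(\frac{x}{\log\log x}\Big)\right),
\end{equation}
where $[u]$ is the integer part of $u$ and
\[
\Gamma(v)=\frac12+\frac{2g+1}{16v}+\sqrt{\frac{2g+1}{16v}+\Big(\frac{2g+1}{16v}\Big)^2}.
\]
These bounds also have $c=1$. Larger exponents are known when $f$ has a factor of small degree. De la Bret\`eche and Drappeau \cite[Th\'eor\`eme 1.3]{BD} obtained $c=8/5$ if $d_1=d_2=1$ (since improved by Pascadi \cite{Pascadi}), $c=3/2$ if $d_1=1<d_2$, and $c=1+25/178$ if $d_1=2$. For $d_1\ge3$ the exponent has, to our knowledge, remained $1$ since 1966. Our main result increases it in every degree.

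\begin{theorem}\label{thm:1}
Suppose that $f(t)\in\Z[t]$ has an irreducible factor of degree $d_*\ge2$, and put $\delta=2^{-d_*^2-12}d_*^{-3}$. Then
\[
\Psi_f(x,x^{1/u})\ll x\,u^{-(1+\delta)u}+x^{1-\delta}
\]
for all $x\ge2$ and $u\ge1$. The implied constant depends only on $f$.
\end{theorem}

The first term dominates for $u\le\frac{\delta}{2}\log x/\log\log x$, a much longer range than that of \eqref{eq:mine}. Together with \cite{BD}, the theorem shows that \eqref{eq:c} holds with some $c>1$ for every polynomial with at least two distinct roots. For many quadratics we also improve on $1+25/178=1.140\ldots$.

\begin{theorem}\label{thm:2}
Suppose that $f(t)\in\Z[t]$ has a quadratic factor of discriminant $-b$ or $-4b$, where $b\ge1$ is squarefree. For every $c<5/4$ there is $\eta>0$ such that
\[
\Psi_f(x,x^{1/u})\ll_{f,c} x\,u^{-cu}+x^{1-\eta}
\]
for all $x\ge2$ and $u\ge1$.
\end{theorem}

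These two theorems say nothing for small $u$. The next one improves \eqref{eq:mine} for every fixed $u$.

\begin{theorem}\label{thm:3}
Suppose that $d>g$, and fix $u\ge1$. Put $k=[u]$, $w=2(du-k+1)-g$ and
\[
\kappa=g\,\frac{4w+1+\sqrt{8(w-g)+1}}{4w^2+2g}.
\]
Then
\begin{equation}\label{eq:thm3}
\limsup_{x\to\infty}\frac{\Psi_f(x,x^{1/u})}{x}\le\kappa\prod_{j=0}^{k-2}\frac{g}{du-j},
\end{equation}
and the right-hand side is strictly smaller than the coefficient of $x$ in \eqref{eq:mine}.
\end{theorem}

For an irreducible quadratic, \eqref{eq:thm3} gives $0.4506\ldots$ at $u=1$ and $0.0655\ldots$ at $u=2$, in place of $0.4569\ldots$ and $0.0960\ldots$. Our results fall well short of the conjectured exponent $c=d$, and we prove no new case of \eqref{eq:martin}.

The main step towards Theorem \ref{thm:1} is a power saving in Weyl sums over the roots of $f$ to smooth moduli. It builds on recent work of Lee \cite{Lee}, who showed that $f(n)$ has a prime factor larger than $n^{1+\epsilon_d}$ for a positive proportion of $n$; a similar result was found independently by Hu \cite{Hu}. The parametrization of the roots, the restriction of a modulus to residue classes and the subsequent differencing are all taken from \cite[Section 3]{Lee}. The moduli there consist of one large prime and a fixed number of primes of equal size. An upper bound for $\Psi_f$ has to account for every smooth value, so we extend the method to arbitrary squarefree smooth moduli, however small their prime factors are. Theorem \ref{thm:2} uses a bilinear estimate of Grimmelt and Merikoski \cite{GM} instead.

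Section \ref{sec:2} reduces Theorems \ref{thm:1} and \ref{thm:2} to a bilinear inequality, and Section \ref{sec:3} treats short exponential sums. The three theorems are then proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6}.

\subsection{Cassels's lemma and primitive divisors of $n^2+b$}
For an algebraic irrational $\alpha$ with denominator ideal $\mathfrak a$, let $C_\alpha(x)$ count the $n\in[1,x]$ for which $(n+\alpha)\mathfrak a$ has a prime ideal factor dividing no other $(m+\alpha)\mathfrak a$ with $m\in[1,x]$. Cassels \cite{Cassels} needed a lower bound of this kind in his work on zeros of the Hurwitz zeta-function. For $-b$ not a square, let $R_b(x)$ count the $n\in[1,x]$ for which $n^2+b$ has a primitive divisor, that is, a divisor greater than $1$ and coprime to all earlier terms. Everest and Harman \cite{EH} conjectured that $R_b(x)\sim(\log2)x$.

Mine \cite[Theorems 1.2 and 1.4]{Mine} showed that both counts equal
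\begin{equation}\label{eq:link}
x-\Psi_f(x,x)+o(x),
\end{equation}
where $f$ is an irreducible polynomial vanishing at $-\alpha$, or $f(t)=t^2+b$, respectively. He deduced that both exceed $0.543x$ for large $x$, improving for $R_b(x)$ on \cite{EH,Harman}. We raise this constant.

\begin{corollary}\label{cor:1}
Let $\alpha$ be an algebraic irrational, and suppose that $-b$ is not a square. Then $C_\alpha(x)>0.549x$ and $R_b(x)>0.549x$ for all large $x$.
\end{corollary}

\begin{theorem}\label{thm:4}
If $b\ge1$ is squarefree, then
\[
\liminf_{x\to\infty}\frac{R_b(x)}{x}\ge\frac58-\frac12\log\frac87=0.558\ldots.
\]
\end{theorem}

By \cite[Section 6]{Mine}, the case $b=1$ gives the same lower density for the integers $n$ such that $\arctan n$ is irreducible in the sense of Todd \cite{Todd}.

\section{Strategy and the initial estimates}\label{sec:2}
We write $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$. A bar over an integer denotes its inverse to the relevant modulus. The letter $\epsilon$ stands for an arbitrarily small positive number. Implied constants may depend on $f$, on $\epsilon$ and on fixed exponents.

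Let $f$ be a product of distinct non-constant irreducible polynomials. Let $\omega_f(q)$ be the number of its roots modulo $q$, and let $\A(q)$ be the number of $1\le n\le x$ with $q\mid f(n)$. The function $\omega_f$ is multiplicative, and by \cite{Huxley} it is at most a constant $C_f\ge1$ on prime powers. Hence
\begin{equation}\label{eq:basic}
\omega_f(q)\ll q^\epsilon,\qquad \A(q)=\frac{\omega_f(q)}{q}x+O(\omega_f(q)).
\end{equation}

A $y$-smooth value $f(n)$ is divisible by many products of $k$ primes up to $y=x^{1/u}$. In Timofeev's argument each of these primes saves a factor of order $u$. The formula \eqref{eq:basic} is useful only for $q\le x$, which forces $k\le u$. As in \cite{BD}, we go further by using moduli larger than $x$.

Let $\theta>1$ and $\eta>0$. We say that $f$ has \textit{property} $\mathrm H(\theta,\eta)$ if there are $\mu\in(0,1)$ and $\sigma>0$ such that the following holds for large $x$. Suppose that
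\begin{equation}\label{eq:ranges}
x^\mu\le M\le x^{\mu+\sigma},\qquad x\le ML\le4x^\theta .
\end{equation}
Let $a$ and $a'$ take values in $[0,1]$ and be supported on squarefree $x^\sigma$-smooth integers in $(M/2,M]$ and $(L/2,L]$, respectively. Then
\begin{equation}\label{eq:H}
\sum_{\substack{(m,l)=1\\ ml>x}}a(m)a'(l)\A(ml)\ll x\sum_{m,l}a(m)a'(l)\frac{\omega_f(ml)}{ml}+x^{1-\eta}.
\end{equation}

\begin{proposition}\label{prop:sieve}
Let $f$ be irreducible of degree at least $2$, with property $\mathrm H(\theta,\eta)$ for some $1<\theta\le5/4$ and $0<\eta\le1/10$. If $1<c<\theta$ and $0<\eta'<\eta$, then
\[
\Psi_f(x,x^{1/u})\ll x\,u^{-cu}+x^{1-\eta'}\qquad(x\ge2,\ u\ge1).
\]
\end{proposition}

\begin{proof}
We may assume that $x$ and $u$ exceed any given constant. At $u=\log x/\log\log x$ the first term is $x^{1-c+o(1)}\ll1$. By monotonicity we may therefore assume $u\le\log x/\log\log x$ as well. Put $y=x^{1/u}$ and $k=[\theta u]$. Then $\log x\le y\le x^{\min(\sigma/2,1/4)}$ and $y^k\le x^\theta$.

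We first discard the $n\le x^{9/10}$, and the $n$ for which $f(n)$ is $y$-smooth with radical at most $x^{3/2}$. Suppose that $n>x^{9/10}$ is of the second kind. Since $|f(n)|\gg x^{9/5}$, the largest square dividing $f(n)$ is $\gg x^{3/10}$. By smoothness, $r^2\mid f(n)$ for some $r\in(x^{1/8},x^{1/8}y]$. Here $r^2\le x$, so by \eqref{eq:basic} the number of discarded $n$ is
\[
\ll x^{9/10}+\sum_{r>x^{1/8}}xr^{-2+\epsilon}\ll x^{9/10}.
\]

For $0\le j\le k$ define
\[
\lambda_j(q)=\sum_{p_1\cdots p_j=q}\ \prod_{i=1}^j\frac{\log p_i}{2\log x},
\]
where the sum is over ordered tuples of distinct primes not exceeding $y$. On the support of $\lambda_j$ we have $\lambda_j(q)\le(\log q/(2\log x))^j\le1$. Mertens' estimate gives a constant $C$ with
\begin{equation}\label{eq:mass}
C_f^{\,j}\sum_q\frac{\lambda_j(q)}{q}\le\Big(\frac Cu\Big)^j .
\end{equation}
Suppose that $f(n)$ is $y$-smooth and $n$ was not discarded. Once fewer than $k$ prime factors of $f(n)$ have been chosen, the others have product at least $x^{3/2-\theta}\ge x^{1/4}$. Choosing $p_1,\dots,p_k$ in turn, we find that $\sum_{q\mid f(n)}\lambda_k(q)\ge8^{-k}$. Therefore
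\begin{equation}\label{eq:major}
\Psi_f(x,y)\ll8^k\sum_q\lambda_k(q)\A(q)+x^{9/10}.
\end{equation}

By \eqref{eq:basic} and \eqref{eq:mass}, the terms with $q\le x$ contribute $O(x(C/u)^k)$ to the sum. To treat the others, define $a_j$ in the same way as $\lambda_j$, with the extra condition $p_1\cdots p_{j-1}\le x^\mu<p_1\cdots p_j$. Then $0\le a_j\le\lambda_j$, and $a_j$ is supported on $(x^\mu,x^\mu y]$. For $q>x$ we have
\[
\lambda_k(q)=\sum_{j=1}^k\sum_{\substack{ml=q\\(m,l)=1}}a_j(m)\lambda_{k-j}(l).
\]
Split $m$ and $l$ into dyadic ranges. Every pair of ranges that contributes satisfies \eqref{eq:ranges}. We apply \eqref{eq:H} to each pair, and sum the main terms using $\omega_f(ml)\le C_f^k$ and \eqref{eq:mass}. Thus \eqref{eq:major} gives
\[
\Psi_f(x,y)\ll kx\Big(\frac{8C}{u}\Big)^k+8^kk(\log x)^2x^{1-\eta}.
\]
The first term is $O(xu^{-cu})$ because $k>\theta u-1$. The second is $O(x^{1-\eta'})$ because $k\ll\log x/\log\log x$.
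\end{proof}

\section{A differencing process}\label{sec:3}
For a prime $p$, let $\mathcal F_p(n)$ be the set of functions on $\Z$ of the form
\[
\phi(t)=
\begin{cases}
e_p\big(U(t)\overline{V(t)}\big)&\text{if }p\nmid V(t),\\
0&\text{otherwise},
\end{cases}
\]
where $U,V\in\mathbb F_p[T]$, $U\ne0$ and $\deg U<\deg V\le n$. Weil's bound for exponential sums of rational functions (see \cite{Bombieri}) gives
\begin{equation}\label{eq:weil}
\sum_{t\bmod p}\phi(t)e_p(at)\ll_n\sqrt p\qquad(\phi\in\mathcal F_p(n),\ a\in\Z).
\end{equation}
Indeed, the claim is trivial for $p\le n$, and otherwise $U/V+aT$ has a pole of order prime to $p$.

The next lemma is a form of the $q$-analogue of van der Corput's method, which goes back to Graham and Ringrose \cite{GR} and Heath-Brown \cite{HB}. We include the proof because we need arbitrary periodic factors.

\begin{lemma}\label{lem:vdc}
Let $1\le Q\le N$. Let $q_0\le N$ be squarefree, and let $F_0=\prod_{p\mid q_0}\phi_p$ with $\phi_p\in\mathcal F_p(d)$. For $1\le i\le k$, let $F_i$ be a function with $|F_i|\le1$ and with a period $q_i\le Q$ coprime to $q_0$. If $I$ is an interval containing at most $N$ integers, then
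\[
\sum_{t\in I}F_0(t)F_1(t)\cdots F_k(t)\ll_{d,k,\epsilon}N^{1+\epsilon}\Big(\frac QN+\frac1{\sqrt{q_0}}\Big)^{1/2^k}.
\]
\end{lemma}

\begin{proof}
Put $S=[N/Q]$, and write $\Delta_hF(t)=F(t+h)F(t)^*$, where $*$ denotes complex conjugation. Suppose that $|F|,|G|\le1$, that $F$ is supported in $I$, and that $G$ has period $q\le Q$. Then
\[
\sum_tF(t)G(t)=\frac1S\sum_tG(t)\sum_{s=1}^SF(t+qs),
\]
and at most $2N$ values of $t$ contribute. The Cauchy--Schwarz inequality gives
\[
\Big|\frac1N\sum_tF(t)G(t)\Big|^2\le\frac2S+\frac4S\sum_{s=1}^S\Big|\frac1N\sum_t\Delta_{qs}F(t)\Big|.
\]
The operators $\Delta_h$ respect products and periods. We can therefore remove $F_1,\dots,F_k$ one after another, squaring and applying Cauchy--Schwarz at each step. Writing $\Sigma$ for the sum in the lemma, we obtain
\begin{equation}\label{eq:diff}
\Big|\frac\Sigma N\Big|^{2^k}\ll\frac1S+\frac1{S^k}\sum_{1\le s_1,\dots,s_k\le S}\Big|\frac1N\sum_{t\in J}\Delta_{q_1s_1}\cdots\Delta_{q_ks_k}F_0(t)\Big|,
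\end{equation}
where $J\subset I$ is an interval depending on the $s_i$.

If $\phi\in\mathcal F_p(n)$, $p>n$ and $p\nmid h$, then $\Delta_h\phi\in\mathcal F_p(2n)$. The only point to check is that $U/V$ is not invariant under $T\mapsto T+h$. If it were, it would have at least $p$ poles, since it has at least one. Thus \eqref{eq:weil} applies to the $k$-fold difference of $\phi_p$ whenever $p>2^kd$ and $p\nmid s_1\cdots s_k$. At the other primes we use the trivial bound. Completing the sum and using the Chinese remainder theorem, we find that the sum over $J$ is
\[
\ll\Big(\frac N{q_0}+\log2q_0\Big)q_0^{1/2+\epsilon}(q_0,s_1\cdots s_k)^{1/2}
\ll\frac{N^{1+2\epsilon}}{\sqrt{q_0}}\prod_{i=1}^k(q_0,s_i).
\]
Since $\sum_{s\le S}(q_0,s)\ll Sq_0^\epsilon$ and $S\ge N/(2Q)$, the lemma follows from \eqref{eq:diff}.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:4}
Passing to a factor, we may assume that $f$ is irreducible of degree $d=d_*$, with leading coefficient $A>0$. The polynomial $F(t)=A^{d-1}f(t/A)$ is monic and irreducible, and
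\[
\Psi_f(x,y)\le\Psi_F(Ax,\max\{y,A\}).
\]
The theorem for $F$ therefore implies the theorem for $f$. So in this section $f$ is monic and irreducible. Let $\alpha$ be a root of $f$, and put $E=d(d-1)/2$.

Let $B\ge2$, and consider the elements
\begin{equation}\label{eq:beta}
\beta=v_1\alpha+\cdots+v_{d-1}\alpha^{d-1},\qquad v_i\in\Z,\quad|v_i|\le B .
\end{equation}
Let $P_\beta(T)\in\Z[T]$ be the characteristic polynomial of $\beta$, which is monic of degree $d$. Let $D_\beta$ be the determinant of the coordinates of $1,\beta,\dots,\beta^{d-1}$ in the basis $1,\alpha,\dots,\alpha^{d-1}$. The coordinates of $\beta^i$ are $O(B^i)$. Hence Cramer's rule gives a polynomial $G_\beta\in\Z[T]$ of degree less than $d$, whose coefficient of $T^i$ is $O(B^{E-i})$, such that $G_\beta(\beta)=D_\beta\alpha$. In particular,
\begin{equation}\label{eq:size}
D_\beta\ll B^E,\qquad G_\beta(t)\ll B^E\quad(|t|\le B).
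\end{equation}
The following is \cite[Lemma 3.1]{Lee} for a modulus that need not be prime.

\begin{lemma}\label{lem:param}
Suppose that $B^d/2<m\le B^d$ and $m\mid f(r)$. Then there are $\beta$ as in \eqref{eq:beta} and integers $t,j$ with $|t|\le B$ and $0<|j|\ll1$ such that
\[
P_\beta(t)=jm,\qquad D_\beta r\equiv G_\beta(t)\pmod m .
\]
\end{lemma}

\begin{proof}
Consider the ring homomorphism $\Z[\alpha]\to\Z/m\Z$ sending $\alpha$ to $r$. Since $([B]+1)^d>m$, its kernel contains a nonzero element $t-\beta$ with all coordinates at most $B$ in absolute value. Then $\beta$ is sent to $t$. The identities $P_\beta(\beta)=0$ and $G_\beta(\beta)=D_\beta\alpha$ give $m\mid P_\beta(t)$ and the stated congruence. Finally, $P_\beta(t)$ is the norm of $t-\beta$, so it is nonzero and $O(B^d)$.
\end{proof}

We can now estimate the Weyl sums. Recall that $\delta=2^{-d^2-12}d^{-3}$.

\begin{proposition}\label{prop:weyl}
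Let $M=B^d$ and $B^{E+1}\le L\le B^{E+2}$, and let $h$ be an integer with $1\le h\le B^{1/4}$. Let $|a(m)|,|a'(l)|\le1$. Suppose that $a$ is supported on $(M/2,M]$, and $a'$ on squarefree $B^{1/(2d)}$-smooth integers in $(L/2,L]$. Then
\[
\sum_{(m,l)=1}a(m)a'(l)\sum_{\substack{n\bmod ml\\ ml\mid f(n)}}e\Big(\frac{hn}{ml}\Big)\ll MLB^{-4d^2\delta+\epsilon}.
\]
\end{proposition}

\begin{proof}
We may assume that $B$ is large. Put $k=d^2+8$ and $\tau=2^{-k}/(2d)$, so that $\tau/2=4d^2\delta$. A root $n$ modulo $ml$ corresponds to a root $r\in[0,m)$ modulo $m$ and a root $s$ modulo $l$.

\textit{Step 1: grouping the terms.}
For each pair $(m,r)$ fix a triple $(\beta,t,j)$ as in Lemma \ref{lem:param}. The triple determines $m$, so it arises from $O(B^\epsilon)$ pairs. The determinant $D_\beta$ is a polynomial in the $v_i$ which equals $1$ at $\beta=\alpha$. It therefore vanishes for $O(B^{d-2})$ elements $\beta$, and these contribute $O(B^{d-1+\epsilon}L)$.

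There are $O(B^{d-1})$ remaining pairs $(\beta,j)$. Fix one of them, and drop the subscript $\beta$. Let $\mathcal M$ be the set of pairs $(m,r)$ assigned to it, so that $|\mathcal M|\ll B^{1+\epsilon}$. We must show that $\mathcal M$ contributes $O(B^{1-\tau/2+\epsilon}L)$.

Write $l=l_0l_1$ with $l_1=(l,jD)$. As $l$ is squarefree, $(l_0,jDl_1)=1$. Since $jD$ has $O(B^\epsilon)$ divisors, there are $O(LB^{-1/2+\epsilon})$ pairs $(l,s)$ with $l_1>B^{1/2}$, and their contribution is acceptable. Now fix $l_1\le B^{1/2}$ and the root $s$ modulo $l_1$, which can be done in $O(B^\epsilon)$ ways.

Put $Y=\lceil B^{1/2}\rceil$. Cover the range of $l_0$ by disjoint blocks, each consisting of $Y$ consecutive terms of a progression with difference $|D|l_1$. By \eqref{eq:size} we have $|D|l_1Y\ll B^{E+1}\le L$, so $O(L/Y)$ blocks suffice. Let $\mathcal C$ be the set of pairs $(l,s)$ with $a'(l)\ne0$ that belong to these choices and to one block. Then $|\mathcal C|\ll YB^\epsilon$, and it is enough to prove that
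\begin{equation}\label{eq:goal}
\sum_{(m,r)\in\mathcal M}\Bigg|\sum_{\substack{(l,s)\in\mathcal C\\(l,m)=1}}a'(l)e\Big(\frac{hn}{ml}\Big)\Bigg|\ll B^{1-\tau/2+\epsilon}Y .
\end{equation}

\textit{Step 2: the phase.}
We may suppose that $(m,l_1)=1$, since otherwise the inner sum is empty. Then $(l,m)=1$ is equivalent to $(P(t),l_0)=1$. Write $Dr=G(t)+wm$, where $w$ is an integer and $w\ll B^E$ by \eqref{eq:size}. Write also $n=r+mz$, where $z\equiv(s-r)\overline m\pmod l$. Then
\[
\frac n{ml}\equiv\frac r{ml}+\frac{z\overline{l_0}}{l_1}+\frac{z\overline{l_1}}{l_0}\pmod1,
\qquad
Dz\equiv j\big(Ds-G(t)\big)\overline{P(t)}-w\pmod{l_0}.
\]
We insert the second congruence into the first, and use the reciprocity formula
\[
\frac{\overline{Dl_1}}{l_0}+\frac{\overline{l_0}}{Dl_1}\equiv\frac1{Dl}\pmod1 .
\]
This gives
\[
\frac n{ml}\equiv\frac{j\big(Ds-G(t)\big)\overline{Dl_1P(t)}}{l_0}
+\Big(\frac{z\overline{l_0}}{l_1}+\frac{w\overline{l_0}}{Dl_1}\Big)
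+\Big(\frac r{ml}-\frac w{Dl}\Big)\pmod1 .
\]
The first bracket depends only on $(m,r)$, on $s$ modulo $l_1$ and on $l_0$ modulo $Dl_1$. It is therefore the same for all $(l,s)\in\mathcal C$. The second bracket is $O(B^E/L)=O(1/B)$. For any integer $t$ put
\[
\Phi_{l,s}(t)=e_{l_0}\Big(hj\big(Ds-G(t)\big)\overline{Dl_1P(t)}\Big)
\]
if $(P(t),l_0)=1$, and $\Phi_{l,s}(t)=0$ otherwise. Each $t$ arises from $O(B^\epsilon)$ elements of $\mathcal M$. Hence the left-hand side of \eqref{eq:goal} is
\begin{equation}\label{eq:phi}
\ll B^\epsilon\sum_{|t|\le B}\Big|\sum_{(l,s)\in\mathcal C}a'(l)\Phi_{l,s}(t)\Big|+B^{1/4+\epsilon}Y .
\end{equation}

By the Chinese remainder theorem, $\Phi_{l,s}$ is a product over the primes $p\mid l_0$ of functions of period $p$ bounded by $1$. If $p\nmid h$, the factor at $p$ lies in $\mathcal F_p(d)$. To see this, we only have to check that $Ds-G(T)$ is nonzero in $\mathbb F_p[T]$. If it were zero, substituting $T=\beta$ would give $D(s-\alpha)\in p\Z[\alpha]$. As $d\ge2$, this would force $p\mid D$, which is false.

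\textit{Step 3: correlations.}
Take $(l,s),(l',s')\in\mathcal C$ with $l\ne l'$, and write $l'=l_0'l_1$. We claim that
\begin{equation}\label{eq:corr}
\sum_{|t|\le B}\Phi_{l,s}(t)\Phi_{l',s'}(t)^*\ll B^{1-\tau+\epsilon}.
\end{equation}
The number $(l_0,l_0')$ is coprime to $Dl_1$, so it divides the nonzero integer $(l_0-l_0')/(Dl_1)$. Hence it is at most $Y$. Since $L\ge B^2$, it follows that
\[
\frac{l_0}{(l_0,hl_0')}\ge\frac{L}{2l_1Yh}\ge\frac{B^{3/4}}4>B^{1/2}.
\]
This quotient is squarefree, $B^{1/4}$-smooth and coprime to $hl_0'$. It therefore has a divisor $q_0\in(B^{1/2},B^{3/4}]$.

Put $Q=B^{1-1/(2d)}$. The integer $\operatorname{lcm}(l_0,l_0')/q_0$ is $B^{1/(2d)}$-smooth and at most $L^2\le B^{d^2-d+4}$. From it we repeatedly remove a divisor in $(B^{1-1/d},Q]$, as long as what remains exceeds $Q$. Since $k(1-1/d)\ge d^2-d+4$, we obtain a factorization $q_1\cdots q_k$ with $1\le q_i\le Q$. The numbers $q_0,\dots,q_k$ are pairwise coprime.

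Group the local factors of the summand in \eqref{eq:corr} according to $q_0,\dots,q_k$. At the primes dividing $q_0$ only $\Phi_{l,s}$ has a factor, and it lies in $\mathcal F_p(d)$. Lemma \ref{lem:vdc} with $N=3B$ now gives \eqref{eq:corr}, because $Q/N+q_0^{-1/2}\ll B^{-1/(2d)}$.

Finally, apply the Cauchy--Schwarz inequality to the sum over $t$ in \eqref{eq:phi}. We bound the terms with $l=l'$ trivially and the others by \eqref{eq:corr}. The sum is then
\[
\ll B^{1/2+\epsilon}\big(BY+B^{1-\tau}Y^2\big)^{1/2}\ll B^{1-\tau/2+\epsilon}Y .
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:sieve} it suffices to verify property $\mathrm H(1+2\delta,3\delta/2)$. Take $\mu=d/(d+E+3/2)$, and let $\sigma$ be sufficiently small in terms of $d$. For $M,L$ as in \eqref{eq:ranges}, put $B=M^{1/d}$. Then
\[
B\ge x^{2/(d^2+d+3)}\ge x^{8/(9d^2)},\qquad
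B^{E+3/2}x^{-\sigma/\mu}\le L\le4B^{E+3/2}x^{2\delta}.
\]
In particular $x^{2\delta}\le B^{1/8}$. For large $x$ we thus have $B^{E+1}\le L\le B^{E+2}$ and $x^\sigma\le B^{1/(2d)}$.

Put $H=\lceil ML/(16x)\rceil$, so that $H\le B^{1/4}$, and consider the nonnegative function
\[
K(\vartheta)=\Big|\frac1H\sum_{h=1}^He(h\vartheta)\Big|^2=\frac1H\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(h\vartheta).
\]
We have $K(\vartheta)\ge4/\pi^2$ for $0\le\vartheta\le4x/(ML)$. Indeed, either $H=1$ or $4x/(ML)\le1/(2H)$. Hence for $ml>x$ in our ranges,
\[
\A(ml)\le\frac{\pi^2}4\sum_{\substack{n\bmod ml\\ ml\mid f(n)}}K\Big(\frac n{ml}\Big).
\]
Insert this into the left-hand side of \eqref{eq:H}, and drop the condition $ml>x$ by positivity. Since $1/H\le16x/(ml)$, the term $h=0$ is bounded by the main term in \eqref{eq:H}. By Proposition \ref{prop:weyl} and complex conjugation, the other terms contribute
\[
\ll MLB^{-4d^2\delta+\epsilon}\ll x^{1+2\delta-32\delta/9+\epsilon}\ll x^{1-3\delta/2}.\qedhere
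\]
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:5}
We quote the following special case of \cite[Theorem 1.5]{GM}.

\begin{lemma}[Grimmelt--Merikoski]\label{lem:GM}
Fix $f(t)=t^2+b$ with $b\ge1$ squarefree, and a smooth function $\psi$ supported on $[-1,1]$. Let $V\le U\le X\le UV$. Let $a'(l)$ and $a(m)$ be bounded and supported on $(U,2U]$ and $(V,2V]$, respectively, with $a$ supported on squarefree integers. Then
\begin{multline*}
\sum_{l,m}a'(l)a(m)\Bigg(\sum_{\substack{n\in\Z\\ ml\mid f(n)}}\psi\Big(\frac nX\Big)-\frac{\omega_f(ml)}{ml}X\int_{\mathbb R}\psi\Bigg)\\
\ll X^\epsilon\Bigg(U^{1/2}X^{1/2}+U^{1/4}VX^{1/2}\Big(1+\frac X{U^{1/2}V^2}\Big)^{7/64}\Bigg).
\end{multline*}
\end{lemma}

The right-hand side increases with $U$ and $V$, up to a constant factor, and it is $O(X^{1+\epsilon})$ at $U=X$, $V=X^{1/4}$. More precisely, for fixed $\xi>0$ it is
\begin{equation}\label{eq:GM}
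O(X^{1-\xi/3})\qquad\text{if}\quad U\le X^{1-\xi}\ \text{ and }\ V\le X^{1/4-\xi}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2}]
After multiplication by a nonzero integer, the quadratic factor takes the form $(A_1t+A_0)^2+b$ with $A_0,A_1\in\Z$ and $A_1>0$. As in Section \ref{sec:4}, we may therefore assume that $f(t)=t^2+b$.

Fix a small $\xi>0$. We verify $\mathrm H(5/4-4\xi,\xi/3)$ with $\mu=1/4-2\xi$ and $\sigma=\xi$. If $ML<8x$, then \eqref{eq:H} follows from \eqref{eq:basic}. Otherwise take $X=2x$, $U=L/2$, $V=M/2$, and a function $\psi\ge0$ with $\psi\ge1$ on $[0,1/2]$. By \eqref{eq:ranges}, the conditions of Lemma \ref{lem:GM} and of \eqref{eq:GM} hold for large $x$. Dropping the conditions $(m,l)=1$ and $ml>x$ by positivity, we obtain \eqref{eq:H}. As $\xi$ is arbitrary, Proposition \ref{prop:sieve} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:3} and the applications}\label{sec:6}
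We may replace $f$ by the product of its distinct non-constant irreducible factors. For all but finitely many $p$, the number $\omega_f(p)$ is then the sum of the corresponding numbers for the factors. So the classical estimate for irreducible polynomials (see \cite{Nagel}) gives
\begin{equation}\label{eq:nagel}
\sum_{p\le z}\frac{\omega_f(p)\log p}p=g\log z+O(1).
\end{equation}
Fix $u\ge1$, and put $y=x^{1/u}$ and $X_p=\log p/\log y$. By \eqref{eq:basic},
\[
\sum_{\substack{n\le x\\ f(n)\ne0}}\ \sum_{\substack{p\le y,\ \nu\ge2\\ p^\nu\mid f(n)}}\log p\ll x+\pi(y)\log x\ll x .
\]
Let $\mathcal G$ be the set of $n\in(x/\log x,x]$ for which $f(n)$ is $y$-smooth and the inner sum is at most $\sqrt{\log x}$. Then
\begin{equation}\label{eq:good}
\Psi_f(x,y)=|\mathcal G|+o(x),\qquad\sum_{p\mid f(n)}X_p=du+o(1)\quad(n\in\mathcal G).
\end{equation}

Following Cassels \cite{Cassels} and Mine \cite{Mine}, we separate the primes at $\sqrt y$. The gain over \eqref{eq:mine} comes from using a variance in place of a second moment, and from sharper denominators.

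\begin{proof}[Proof of Theorem \ref{thm:3}]
Put $v=du-k+1$, so that $w=2v-g$ and $v\ge d\ge g+1$. Consider the tuples $(n,p_1,\dots,p_{k-1})$ in which $1\le n\le x$ and the $p_i\le y$ are distinct primes dividing $f(n)$. Give such a tuple the weight $X_{p_1}\cdots X_{p_{k-1}}$. Let $Z_1$ and $Z_2$ be the sums of $X_p$ over the primes $p\mid f(n)$ other than the $p_i$, taken over $\sqrt y<p\le y$ and over $p\le\sqrt y$, respectively.

We evaluate the weighted sums of $1$, $Z_1$, $Z_2$ and $Z_2^2$ by \eqref{eq:basic}. The error terms add up to $O(\pi(y)^k)=o(x)$. In the main terms, the condition that the primes be distinct can be dropped at a cost of $o(x)$, because $\sum_pX_p^2/p^2=o(1)$. By \eqref{eq:nagel} and partial summation, the total weight is $(g^{k-1}+o(1))x$. Normalizing the weights to a probability measure, we find in the same way that
\[
\mathbb EZ_1=\frac g2+o(1),\qquad\mathbb EZ_2=\frac g2+o(1),\qquad\operatorname{Var}Z_2=\frac g8+o(1).
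\]

Let $P$ be the probability that $n\in\mathcal G$. On this event $Z_1+Z_2\ge v-o(1)$, by \eqref{eq:good}. The covariance of $Z_2$ with the indicator of the event is at most $(P(1-P)\operatorname{Var}Z_2)^{1/2}$. Hence
\begin{equation}\label{eq:P}
vP\le\frac g2+\frac g2P+\sqrt{\frac{gP(1-P)}8}+o(1).
\end{equation}
The number $\kappa$ is the larger root of $2(wP-g)^2=gP(1-P)$, and $\kappa\ge g/w$. So \eqref{eq:P} gives $P\le\kappa+o(1)$. On the other hand, choosing the $p_i$ in turn and using \eqref{eq:good}, we see that each $n\in\mathcal G$ carries weight at least $\prod_{j=0}^{k-2}(du-j)-o(1)$. This proves \eqref{eq:thm3}.

It remains to compare \eqref{eq:thm3} with \eqref{eq:mine}. By the Cauchy--Schwarz inequality,
\[
v\kappa=\frac g2+\frac g2\kappa+\sqrt{\frac{g\kappa(1-\kappa)}8}\le\frac g2+\sqrt{\frac{g(2g+1)\kappa}8}.
\]
Equality would require $\kappa=2g/(2g+1)$ and hence $v=g+1/2$, which is impossible. Now $\Gamma(v)$ is the positive solution of $\Gamma=\frac12+\sqrt{(2g+1)\Gamma/(8v)}$, and $v\Gamma(v)$ increases with $v$. Therefore
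\[
\frac{v\kappa}g<\Gamma(v)\le\frac{du}v\Gamma(du).
\]
Moreover, since $du-u\le du-j-1$ for $j\le k-1$,
\[
\prod_{j=1}^{k-1}\frac{du-j}{du-u}\ge\prod_{j=1}^{k-1}\frac{du-j+1}{du-j}=\frac{du}v .
\]
Together these show that the right-hand side of \eqref{eq:thm3} is less than
\[
\frac{\Gamma(du)g^k}{du\,(du-u)^{k-1}},
\]
which is the coefficient of $x$ in \eqref{eq:mine}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Take $g=u=1$. Then \eqref{eq:P} holds with $v=d\ge2$, and hence also with $v=2$. Thus
\[
\limsup_{x\to\infty}\frac{\Psi_f(x,x)}x\le\frac{13+\sqrt{17}}{38}<0.451,
\]
and the result follows from \eqref{eq:link}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $f(t)=t^2+b$ and $y=x$, and fix a small $\xi>0$. With all primes restricted to be at most $x$, put
\[
W(n)=\sum_{\substack{p\mid f(n)\\ p>x^{1/4-\xi}}}X_p
+\sum_{\substack{p\mid f(n)\\ p\le x^{1/4-\xi}}}\frac{X_p}{2-X_p}\sum_{\substack{p'\mid f(n)\\ p'\ne p}}X_{p'} .
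\]
Then $W(n)\ge0$ for all $n$, and $W(n)=2+o(1)$ on $\mathcal G$ by \eqref{eq:good}. By \eqref{eq:basic} and \eqref{eq:nagel}, the first sum has mean $3/4+\xi+o(1)$ over $n\le x$. In the double sum, the terms with $p'>x^{1-\xi}$ have mean at most $2\xi+o(1)$, since the sum over $p$ is at most $2$.

Split the remaining terms into dyadic ranges $p'\in(U,2U]$ and $p\in(V,2V]$. When $UV<2x$ we use \eqref{eq:basic}. The total error is
\[
\ll\sum_{p\le x^{1/4}}X_p\,\pi(8x/p)\ll\frac x{\log x}.
\]
When $UV\ge2x$ we use Lemma \ref{lem:GM} and \eqref{eq:GM} with $X=2x$, choosing $\psi\ge0$ with $\psi\ge1$ on $[0,1/2]$ and $\int\psi\le1/2+\xi$. By \eqref{eq:nagel} and partial summation, the remaining terms therefore have mean at most
\[
(1+2\xi)\int_0^{1/4}\frac{dt}{2-t}+o(1)=(1+2\xi)\log\frac87+o(1).
\]
Letting $\xi\to0$, we obtain
\[
2\limsup_{x\to\infty}\frac{\Psi_f(x,x)}x\le\frac34+\log\frac87 .
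\]
The theorem now follows from \eqref{eq:link}.
\end{proof}

\end{document}
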